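# Isometries of Noncommutative Hardy Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ and $\mathcal B$ be subdiagonal algebras in semifinite von Neumann algebras $\mathcal M$ and $\mathcal N$. For $1\le p<\infty$, $p\ne2,4$, we prove that every isometry of $H^p(\mathcal A)$ onto $H^p(\mathcal B)$ extends to an isometry of $L_p(\mathcal M)$ onto $L_p(\mathcal N)$. In particular, it is a weighted Jordan $*$-isomorphism. For these exponents, this answers a question recorded by Fang, Guo, Huang and Sukochev. If $\mathcal A$ has no non-central invariant projection, we obtain a noncommutative Forelli theorem: for $1\le p<\infty$, $p\neq2$, every isometry from $H^p(\mathcal A)$ *into* a semifinite noncommutative $L_p$-space extends to $L_p(\mathcal M)$. We also characterise the finite subdiagonal algebras which are generated by their inner operators.

*Mathematics Subject Classification 2020:* 46B04; 46L52, 47L30.

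## 1. Introduction

This paper addresses a problem left open in the memoir [FGHS] on the isometric structure of noncommutative symmetric spaces.

**Question 1.1** ([FGHS, Section 1.2]). *What are the isometries of the noncommutative Hardy space $H^p(\mathcal A)$, $p\ne2$, when $\mathcal A$ is a subdiagonal algebra in an arbitrary semifinite von Neumann algebra?*

Theorem 1.3 gives the answer for surjective isometries when $1\le p<\infty$ and $p\ne2,4$. Theorem 1.5 dispenses with surjectivity, and includes $p=4$, for a large class of algebras. The scalars are complex, and isometries are linear but not necessarily surjective.

### 1.1. Isometries on classical Hardy spaces

The surjective isometries of $H^1$ and $H^\infty$ on the disc were found by de Leeuw, Rudin and Wermer [dLRW]. Forelli [Fo] showed that every isometry of $H^p$, $p\ne2$, is a weighted composition operator. Plotkin [P] and Rudin [R] placed this result in a general theory of isometries on subspaces of $L_p$.

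In Forelli's method, one divides by $T1$, absorbs $|T1|^p$ into the measure, and reads moments off the Taylor expansion of $\|1+zf\|_p^p$. The first step is not available for operators, since $T\mathbf 1$ need not commute with the range of $T$ a priori.

### 1.2. Isometries on noncommutative $L_p$-spaces and their subspaces

Isometries defined on a whole noncommutative $L_p$-space were described by Yeadon.

**Theorem 1.2** ([Y]). *Let $1\le p\ne2<\infty$. Every isometry $T:L_p(\mathcal M,\tau)\to L_p(\mathcal N,\nu)$ has the form*
$$Tx=w\,b\,J(x),\qquad x\in L_p(\mathcal M,\tau)\cap\mathcal M. \tag{1.1}$$
*Here $J$ is a normal Jordan $*$-monomorphism, $b\ge0$ is affiliated with $\mathcal N$ and commutes with $J(\mathcal M)$, $w$ is a partial isometry with $w^*w=J(\mathbf 1)$ equal to the support of $b$, and $\tau=\nu(b^pJ(\cdot))$ on $\mathcal M_+$. If $T$ is surjective, then $J$ is surjective, $w$ is unitary and $b$ is central.*

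Yeadon's proof uses disjoint elements. The descriptions for symmetric spaces in [HS, FGHS] use hermitian operators. The space $H^p$ of the disc has no non-zero disjoint pairs and only scalar hermitian operators, so neither method covers Question 1.1.

For Hardy spaces, the case of nest algebras in $B(\mathcal H)$ was treated by Anoussis and Katavolos [AK], and composition operators were studied by Labuschagne [La]. Surjective isometries for the operator norm were described by Arazy and Solel [AS]. The closest general result is de la Salle's noncommutative Plotkin–Rudin theorem [dlS], which concerns *unital complete* isometries and $p\notin2\mathbb N$. We assume nothing about $T\mathbf 1$ or about matrix norms.

### 1.3. Surjective isometries of noncommutative Hardy spaces

The following is our first main result.

**Theorem 1.3.** *Let $\mathcal A\subset\mathcal M$ and $\mathcal B\subset\mathcal N$ be subdiagonal algebras in semifinite von Neumann algebras, and let $1\le p<\infty$, $p\ne2,4$. Every surjective isometry $T:H^p(\mathcal A)\to H^p(\mathcal B)$ extends uniquely to a surjective isometry $L_p(\mathcal M,\tau)\to L_p(\mathcal N,\nu)$. Thus $T$ has the form (1.1), where $J:\mathcal M\to\mathcal N$ is a Jordan $*$-isomorphism, $w$ is unitary and $b$ is central.*

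In particular, the Banach space $H^p(\mathcal A)$ determines $\mathcal M$ up to Jordan $*$-isomorphism. For factors it determines $\mathcal A$ as well.

**Corollary 1.4.** *Suppose, in addition, that $\mathcal M$ is a factor. The surjective isometries $H^p(\mathcal A)\to H^p(\mathcal B)$ are exactly the maps $x\mapsto\lambda wJ(x)$, where $\lambda>0$, $w$ is a unitary in $\mathcal B\cap\mathcal B^*$, and $J:\mathcal M\to\mathcal N$ is a $*$-isomorphism or a $*$-anti-isomorphism with $J(\mathcal A)=\mathcal B$ and $\tau=\lambda^p\,\nu\circ J$.*

### 1.4. A noncommutative Forelli theorem

A projection $q\in\mathcal M$ is *invariant* if $(\mathbf 1-q)\mathcal Aq=0$. We call $\mathcal A$ *irreducible* if all its invariant projections are central. Examples are $\mathcal M$ itself, all commutative subdiagonal algebras, the algebras $H^\infty(\mathbb T)\bar\otimes\mathcal M$, and the analytic subalgebras of von Neumann algebras of ordered groups.

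**Theorem 1.5.** *Let $\mathcal A$ be an irreducible subdiagonal algebra in a semifinite von Neumann algebra $\mathcal M$, and let $1\le p\ne2<\infty$. Every isometry from $H^p(\mathcal A)$ into a semifinite noncommutative $L_p$-space extends uniquely to an isometry on $L_p(\mathcal M,\tau)$, and hence has the form (1.1).*

Example 6.1 shows that irreducibility cannot be omitted when $p=4$. We do not know whether Theorem 1.3 holds for $p=4$, and we do not treat $p<1$.

### 1.5. Inner operators

The proofs depend on a supply of unitaries in $\mathcal A$. The next result is a noncommutative counterpart, for the $L_2$-topology, of Marshall's theorem [M] that Blaschke products generate $H^\infty$.

**Theorem 1.6.** *Let $\mathcal A$ be a subdiagonal algebra in $(\mathcal M,\tau)$, where $\tau$ is finite. The following are equivalent:*

1. *$\mathcal A$ is irreducible;*
2. *the unit ball of $\mathcal A$ is the $L_2$-closed convex hull of the unitaries in $\mathcal A$;*
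3. *the unitaries in $\mathcal A$ span a weak$^*$ dense subspace of $\mathcal A$.*

In Section 3 we show that a finite subdiagonal algebra is spanned by its unitaries and by certain off-diagonal corners. In Section 4 we show that elements of either kind produce equality in a sharp inequality for the second variation of the norm. Equality forces their images to intertwine the two moduli of $T\mathbf 1$. This restores Forelli's change of measure (Section 5), and the main theorems follow in Sections 6 and 7.

## 2. Preliminaries

### 2.1. Noncommutative $L_p$-spaces

All traces are faithful, normal and semifinite. We refer to [FK] for measurable operators, and use freely the noncommutative Fatou lemma and the continuity of functional calculus in the measure topology.

We write $\mathcal F(\nu)$ for the bounded operators whose supports have finite trace, $l(y)$ and $r(y)$ for the left and right supports of $y$, and $E_y$ for the spectral measure of $|y|$. We put $x\circ y=\frac12(xy+yx)$.

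Elements $x,y$ are *disjoint* if $x^*y=xy^*=0$. For $p\ne2$ this is equivalent to equality in Clarkson's inequality [Y], so isometries between subspaces of $L_p$-spaces preserve disjointness. A trace-preserving Jordan $*$-homomorphism preserves all $L_p$-norms.

Throughout, $1\le p\ne2<\infty$ and $s=p/2$.

### 2.2. Subdiagonal algebras

A weak$^*$ closed unital subalgebra $\mathcal A\subset\mathcal M$ is *subdiagonal* if:

- $\mathcal A+\mathcal A^*$ is weak$^*$ dense in $\mathcal M$;
- $\tau$ is semifinite on $\mathcal D=\mathcal A\cap\mathcal A^*$;
- the trace-preserving conditional expectation $\Phi$ onto $\mathcal D$ is multiplicative on $\mathcal A$.

Put $\mathcal A_0=\mathcal A\cap\ker\Phi$. The Hardy space $H^p(\mathcal A)$ is the closure of $\mathcal A\cap L_p(\mathcal M,\tau)$ in $L_p(\mathcal M,\tau)$.

For finite $\tau$ we use two theorems of Arveson [A1] and Exel [E]; see also [BL].

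**(F1)** $\mathcal A=\{x\in\mathcal M:\tau(xa)=0\text{ for all }a\in\mathcal A_0\}$.

**(F2)** Every positive invertible element of $\mathcal M$ can be written as $k^*k$, and also as $kk^*$, with $k,k^{-1}\in\mathcal A$.

Let $\mathcal E(\mathcal A)$ be the set of projections of finite trace in $\mathcal D$. It is directed and increases to $\mathbf 1$. For $e\in\mathcal E(\mathcal A)$, the algebra $e\mathcal Ae$ is subdiagonal in $e\mathcal Me$. The union of these algebras is dense in $H^p(\mathcal A)$.

**Lemma 2.1.** *An isometry $T:H^p(\mathcal A)\to L_p(\mathcal N,\nu)$ has at most one isometric extension to $L_p(\mathcal M,\tau)$. It has one if, for each $e\in\mathcal E(\mathcal A)$, its restriction to $H^p(e\mathcal Ae)$ extends isometrically to $L_p(e\mathcal Me)$.*

*Proof.* Let $S$ be an isometric extension of $T|_{H^p(e\mathcal Ae)}$ to $L_p(e\mathcal Me)$, and let $Te=w|Te|$ be the polar decomposition. Theorem 1.2 gives $S(x^*)=w(Sx)^*w$. Thus $S$ is determined by $T$ on the dense subspace $e\mathcal Ae+(e\mathcal Ae)^*$. It follows that the local extensions are unique and compatible. The union of their domains is dense in $L_p(\mathcal M,\tau)$. ∎

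## 3. Invariant projections and inner operators

In this section $\tau$ is finite, except in Lemma 3.3.

**Lemma 3.1.** *An invariant projection $q$ commutes with every unitary in $\mathcal A$, and hence with $\mathcal D$. Moreover, $q\mathcal M(\mathbf 1-q)\subset\mathcal A$.*

*Proof.* If $u\in\mathcal A$ is unitary, then $uqu^*\le q$, and the two projections have the same trace. If $x=qx(\mathbf 1-q)$ and $a\in\mathcal A$, then $\tau(xa)=\tau(x(\mathbf 1-q)aq)=0$. Now apply (F1). ∎

### 3.1. Proof of Theorem 1.6

The implication (2)⇒(3) is clear, and (3)⇒(1) follows from Lemma 3.1.

Assume (1). The unit ball of $\mathcal A$ is weakly compact in $L_2(\mathcal M,\tau)$, so it is the closed convex hull of its strongly exposed points [Li]. We show that such a point $x$ is unitary, using a perturbation modelled on that of de Leeuw and Rudin [dLR].

For $\varepsilon,\delta>0$, use (F2) to choose $a_\varepsilon,b_\delta\in\mathcal A$ with
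$$a_\varepsilon^*a_\varepsilon=\mathbf 1-x^*x+\varepsilon,\qquad b_\delta b_\delta^*=\mathbf 1-xx^*+\delta .$$
Let $c\in\mathcal A$ be a contraction and put $z=b_\delta ca_\varepsilon$. For unit vectors $\xi,\eta$ and $t=|\langle x\xi,\eta\rangle|$, we have
$$|\langle z\xi,\eta\rangle|\le\tfrac12\big(\|a_\varepsilon\xi\|^2+\|b_\delta^*\eta\|^2\big)\le1-t^2+\tfrac{\varepsilon+\delta}2\le2(1-t)+\tfrac{\varepsilon+\delta}2 .$$
Hence $\|x\pm z/2\|_\infty\le1+(\varepsilon+\delta)/4$. Since $x$ is strongly exposed, it follows that
$$\tau(b_\delta^*b_\delta\,c\,a_\varepsilon a_\varepsilon^*\,c^*)=\|z\|_2^2\to0\qquad\text{as }(\varepsilon,\delta)\to(0,0).$$

Let $m$ and $m'$ be weak$^*$ cluster points of $a_\varepsilon a_\varepsilon^*$ and $b_\delta^*b_\delta$. Passing to the two limits in turn gives $m'cm=0$ for all $c\in\mathcal A$. The projection $q=\bigvee_{c\in\mathcal A}l(cm)$ is invariant, hence central. It satisfies $qm=m$ and $qm'=0$. By centrality,
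$$\tau\big((\mathbf 1-q)(\mathbf 1-x^*x)\big)=\tau((\mathbf 1-q)m)=0,\qquad \tau\big(q(\mathbf 1-x^*x)\big)=\tau\big(q(\mathbf 1-xx^*)\big)=\tau(qm')=0.$$
Thus $x^*x=\mathbf 1$, and $x$ is unitary because $\tau$ is finite. ∎

### 3.2. Reduction to irreducible algebras

**Lemma 3.2.** *There is a von Neumann algebra $\mathcal M_\flat$, with $\mathcal D\subset\mathcal M_\flat\subset\mathcal M$, such that:*

1. *$\mathcal A_\flat=\mathcal A\cap\mathcal M_\flat$ is an irreducible subdiagonal algebra in $\mathcal M_\flat$;*
2. *$H^p(\mathcal A)$ is the closed span of $\mathcal A_\flat$ and of the elements $x\in\mathcal A$ satisfying $x=qx(\mathbf 1-q)$ for some central projection $q$ of $\mathcal M_\flat$.*

*Proof.* We choose projections $q_\alpha$ by transfinite induction. Put $\mathcal M_\beta=\{q_\alpha:\alpha<\beta\}'\cap\mathcal M$, and let $\Phi_\beta$ be the trace-preserving expectation onto $\mathcal M_\beta$. We maintain the conditions $\mathcal D\subset\mathcal M_\beta$ and $\Phi_\beta(\mathcal A)\subset\mathcal A$. They imply that $\mathcal A_\beta=\mathcal A\cap\mathcal M_\beta=\Phi_\beta(\mathcal A)$ is subdiagonal in $\mathcal M_\beta$.

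If $\mathcal A_\beta$ is not irreducible, let $q_\beta\in\mathcal M_\beta$ be a non-central invariant projection for it. For $a\in\mathcal A$,
$$\Phi_\beta a-\Phi_{\beta+1}a=q_\beta(\Phi_\beta a)(\mathbf 1-q_\beta).$$
By Lemma 3.1, the two conditions pass to $\beta+1$. At a limit ordinal $\beta$, the bounded net $(\Phi_\alpha a)_{\alpha<\beta}$ converges to $\Phi_\beta a$ in $L_2$, and hence in $L_p$. So the conditions hold there too.

The algebras $\mathcal M_\beta$ decrease strictly, so the process stops at an algebra $\mathcal M_\flat$ satisfying (1). The projections $q_\alpha$ commute pairwise, so they lie in the centre of $\mathcal M_\flat$. By induction on $\beta$, the element $a-\Phi_\beta a$ belongs to the closed span of the off-diagonal elements in (2). ∎

**Lemma 3.3.** *Let $\tau$ be semifinite. If $\mathcal A$ is irreducible, then so is $e\mathcal Ae$ for every $e\in\mathcal E(\mathcal A)$.*

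*Proof.* Let $q\le e$ be invariant for $e\mathcal Ae$. The projection $\tilde q=\bigvee_{a\in\mathcal A}l(aq)$ is invariant for $\mathcal A$, hence central. Moreover, $e\tilde q=\bigvee_{a\in\mathcal A} l(eaq)=q$. ∎

## 4. The second variation of the $L_p$-norm

For $h,x\in L_p(\mathcal N,\nu)$ and $\rho>0$, set
$$\delta_\rho(h,x)=\frac1{\rho^2}\Big(\frac1{2\pi}\int_0^{2\pi}\|h+\rho e^{i\theta}x\|_p^p\,d\theta-\|h\|_p^p\Big).$$
Isometries preserve this quantity. Second derivatives of this kind underlie the convexity inequalities of [BCL, RX]. What we need are the cases of equality.

### 4.1. The Hessian

For $a,b\ge0$, let $K(a,b)=s\,(a^p-b^p)/(a^2-b^2)$, extended by continuity. In particular, $K(a,a)=s^2a^{p-2}$ and $K(a,0)=sa^{p-2}$. At the origin, $K$ equals $0$ if $p>2$ and $\infty$ if $p<2$. We have
$$K(a,b)=s^2\int_0^1\big(ta^2+(1-t)b^2\big)^{s-1}dt=s^2\Big(\int_0^1\big(ta^p+(1-t)b^p\big)^{\frac2p-1}dt\Big)^{-1}. \tag{4.1}$$

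For $x\in L_2$, let $m_{h,x}$ be the joint spectral measure at $x$ of left multiplication by $|h^*|$ and right multiplication by $|h|$. It is the measure on $[0,\infty)^2$ given by
$$m_{h,x}(I\times I')=\|E_{h^*}(I)\,x\,E_h(I')\|_2^2 .$$

Now let $x\in L_p$. Suppose that these numbers are finite for all compact rectangles missing the origin, which is automatic if $p>2$. Then the same formula defines a Radon measure off the origin. We give the origin the mass $\|x^0\|_2^2\in[0,\infty]$, where
$$x^0=(\mathbf 1-l(h))\,x\,(\mathbf 1-r(h)).$$
With the convention $0\cdot\infty=0$, put
$$H_h(x)=\int K\,dm_{h,x}.$$
If $m_{h,x}$ is not defined, put $H_h(x)=\infty$. Note that $m_{h,x}$ depends on $h$ only through $|h|$ and $|h^*|$.

**Lemma 4.1.**

1. *If $p>2$, then $(h,x)\mapsto H_h(x)$ is continuous on $L_p\times L_p$, and $\delta_\rho(h,x)\to H_h(x)$ as $\rho\to0$.*
2. *If $p<2$, then this function is lower semicontinuous, and $\liminf_{\rho\to0}\delta_\rho(h,x)\ge H_h(x)$. If $H_h(x)$ and $\int b^{p-2}dm_{h,x}$ are both finite, then $\delta_\rho(h,x)\to H_h(x)$.*

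*Proof.* Let $\gamma$ be the probability measure $\frac2\pi\log\frac1{|\zeta|}\,dA(\zeta)$ on the unit disc. Let $h,x\in\mathcal F(\nu)$. Suppose that $f(0)=0$ and that $g(t)=tf'(t)$ belongs to $C^1[0,\infty)$, with $g(0)=0$. Put $u(z)=\nu(f(|h+zx|^2))$. Then
$$\frac1{\rho^2}\Big(\frac1{2\pi}\int_0^{2\pi}u(\rho e^{i\theta})\,d\theta-u(0)\Big)=\iint\frac{g(a^2)-g(b^2)}{a^2-b^2}\,dm_{h+\rho\zeta x,\,x}\,d\gamma(\zeta). \tag{4.2}$$
For $f(t)=t^n$ this is Green's formula, because
$$\partial\bar\partial u=n\sum_{j=0}^{n-1}\nu\big(x^*(yy^*)^jx(y^*y)^{n-1-j}\big),\qquad y=h+zx.$$
The general case follows by approximating $g$ by polynomials in $C^1$ on compact intervals.

(1) Since $K\le s^2(a^{p-2}+b^{p-2})$, the positive quadratic form $H_h$ satisfies $H_h(x)\le2s^2\|h\|_p^{p-2}\|x\|_p^2$. So it suffices to prove continuity in $h$ for fixed $x\in\mathcal F(\nu)$.

If $h_n\to h$ in $L_p$, then $m_{h_n,x}\to m_{h,x}$ weakly. Moreover, $\int(a^p+b^p)\,dm_{h_n,x}\le2\|x\|_\infty^2\|h_n\|_p^p$, and $K=o(a^p+b^p)$ at infinity. Hence $H_{h_n}(x)\to H_h(x)$.

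Now (4.2) with $f(t)=t^s$, together with density, gives $\delta_\rho(h,x)=\int H_{h+\rho\zeta x}(x)\,d\gamma(\zeta)$ for all $h,x\in L_p$. Let $\rho\to0$.

(2) Put $f_\lambda(t)=\log(1+t/\lambda)$. For a constant $c_s>0$ we have $t^s=c_s\int_0^\infty f_\lambda(t)\lambda^{s-1}d\lambda$. Accordingly,
$$H_h(x)=c_s\int_0^\infty\lambda\,\big\|(\lambda+hh^*)^{-1/2}x(\lambda+h^*h)^{-1/2}\big\|_2^2\,\lambda^{s-1}d\lambda. \tag{4.3}$$
This expression is lower semicontinuous by Fatou's lemma.

Integrate (4.2) for $f_\lambda$ in $\lambda$, and approximate $h,x$ by elements of $\mathcal F(\nu)$. This gives $\delta_\rho(h,x)\ge\int H_{h+\rho\zeta x}(x)\,d\gamma(\zeta)$, and the lower bound follows.

For the upper bound, fix $\lambda$ and put $G=\lambda+h^*h$. By hypothesis $xG^{-1/2}\in L_2$. Also $hG^{-1/2}$ is a contraction belonging to $L_2$. Set
$$X=(hG^{-1/2})^*xG^{-1/2}\in L_1\cap L_2,\qquad Y=|xG^{-1/2}|^2\in L_1,\qquad Z=zX+\bar zX^*+|z|^2Y.$$
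Let $\varphi(t)=\min\{1,t-\log(1+t)\}$, with $\varphi=1$ on $(-\infty,-1]$. We claim that
$$\nu\big(f_\lambda(|h+zx|^2)\big)-\nu\big(f_\lambda(|h|^2)\big)\le\nu(Z)-\nu(\varphi(Z)). \tag{4.4}$$

For $h,x\in\mathcal F(\nu)$, the left side equals $\nu(\log(\mathbf 1+Z))$, by multiplicativity of the Fuglede–Kadison determinant in a finite corner. So (4.4) holds in this case. In general, apply this case to
$$h_n=hE_h[\tfrac1n,n],\qquad x_n=E_{x^*}[\tfrac1n,n]\,x\,E_h[0,n].$$
These converge to $h$ and $x$ in $L_p$, and the corresponding operators $Z_n$ converge to $Z$ in $L_1$. Fatou's lemma gives (4.4).

Average (4.4) over $|z|=\rho$ and divide by $\rho^2$. The result is at most $\nu(Y)$. Since $\varphi(t)\sim t^2/2$ at $0$, Fatou's lemma bounds its upper limit, as $\rho\to0$, by
$$\nu(Y)-\nu(X^*X)=\lambda\big\|(\lambda+hh^*)^{-1/2}xG^{-1/2}\big\|_2^2.$$
Finally, $c_s\int_0^\infty\nu(Y)\lambda^{s-1}d\lambda=s\int b^{p-2}dm_{h,x}<\infty$. We may therefore integrate in $\lambda$, and (4.3) gives $\limsup_{\rho\to0}\delta_\rho(h,x)\le H_h(x)$. ∎

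### 4.2. Two cases of equality

**Definition 4.2.** An element $x\in L_p(\mathcal N,\nu)$ is *adapted* to $h$ if
$$E_{h^*}(I)\,x=x\,E_h(I)\quad\text{for every Borel set }I\subset[0,\infty),$$
and, in the case $p<2$, also $x^0=0$.

The elements adapted to $h$ form a closed subspace. If $H_h(x)<\infty$ and $m_{h,x}$ is carried by the diagonal $\{a=b\}$, then $x$ is adapted to $h$.

**Lemma 4.3.** *Let $\|h\|_p=\|x\|_p=1$. If both $\delta_\rho(h,x)$ and $\delta_\rho(x,h)$ tend to $s^2$ as $\rho\to0$, then $x$ is adapted to $h$.*

*Proof.* Put $M(a,b)=\frac12(a^p+b^p)$ and $\theta=|1-2/p|$. For $y\in\mathcal F(\nu)$ we have $\int1\,dm_{h,y}=\|y\|_2^2$ and $\int M\,dm_{h,y}\le\|y\|_\infty^2$.

Apply Stein's interpolation theorem to the powers of the positive operator on $L_2$ with symbol $M$, truncated to its spectral intervals $[1/n,n]$. This yields
$$\int M^\theta\,dm_{h,y}\le\|y\|_{2/(1-\theta)}^2,\qquad y\in\mathcal F(\nu). \tag{4.5}$$
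The exponent on the right is $p$ if $p>2$, and the conjugate exponent $p'$ if $p<2$.

*Case $p>2$.* By Jensen's inequality and the second formula in (4.1), $K\le s^2M^\theta$, strictly off the diagonal. Inequality (4.5) extends to $L_p$ by continuity. Therefore
$$s^2=H_h(x)\le s^2\int M^\theta dm_{h,x}\le s^2.$$
Hence $m_{h,x}$ is carried by the diagonal.

*Case $1<p<2$.* Now $K\ge s^2M^{-\theta}$, strictly off the diagonal. Lemma 4.1 gives $H_h(x)\le s^2$, and in particular $x^0=0$. The Cauchy–Schwarz inequality, applied to spectral truncations of $x$, and (4.5) give
$$|\nu(xy^*)|^2\le\int M^{-\theta}dm_{h,x}\int M^\theta dm_{h,y}\le\|y\|_{p'}^2\int M^{-\theta}dm_{h,x},\qquad y\in\mathcal F(\nu). \tag{4.6}$$
Thus $s^2\le s^2\int M^{-\theta}dm_{h,x}\le H_h(x)\le s^2$. Again $m_{h,x}$ is carried by the diagonal.

*Case $p=1$.* Here $K=s^2M^{-1}$, so $\int M^{-1}dm_{h,x}\le1$. Consider the positive form
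$$[y,z]=\tfrac12\nu\big((|h^*|y+y|h|)z^*\big),\qquad y,z\in\mathcal N.$$
The first inequality in (4.6) says that $|\nu(xy^*)|^2\le[y,y]$. This extends from $\mathcal F(\nu)$ to $\mathcal N$ by bounded strong$^*$ approximation.

Write $x=v|x|$. Then $\nu(xv^*)=1$ and $[v,v]\le1$. Hence $[v,v]=1$ and $\nu(xy^*)=[v,y]$ for all $y$. These two facts give $l(h)\le vv^*$, $r(h)\le v^*v$ and
$$|x|=\tfrac12\big(v^*|h^*|v+|h|\big).$$

The function $\Theta(y)=\nu(y(\mathbf 1+y)^{-1})$ is strictly concave on the positive cone of $L_1$, by the inequality between the arithmetic and harmonic operator means. Since $\Theta(v^*|h^*|v)=\Theta(|h|)$, we obtain $\Theta(|x|)\ge\Theta(|h|)$. The hypothesis is symmetric in $h$ and $x$, so equality holds. Therefore $v^*|h^*|v=|h|=|x|$, and consequently $|x^*|=|h^*|$. Thus $x$ is adapted to $h$. ∎

The next lemma is where $p\ne4$ is essential.

**Lemma 4.4.** *Let $p\ne4$, let $h_1,h_2\in L_p(\mathcal N,\nu)$ be disjoint, and let $x\in L_p(\mathcal N,\nu)$ and $c\ge0$. Suppose that for all $\alpha,\beta>0$ there is an element $h_{\alpha,\beta}$, with the same left and right moduli as $\alpha h_1+\beta h_2$, such that*
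$$\delta_\rho(h_{\alpha,\beta},x)\to cK(\alpha,\beta)\qquad(\rho\to0).$$
*Then $x$ is adapted to $h=h_1+h_2$, and $l(h_1)\,x\,r(h_1)=0$.*

*Proof.* Put $l_i=l(h_i)$ and $r_i=r(h_i)$ for $i=1,2$. Put $l_0=\mathbf 1-l(h)$, $r_0=\mathbf 1-r(h)$ and $x_{ij}=l_ixr_j$. Define
$$\Gamma(a,b)=K(a,b)-\tfrac{s^2}2\big(a^{p-2}+b^{p-2}\big).$$
Apply the Hermite–Hadamard inequality to the first formula in (4.1). For distinct $a,b>0$, it shows that $\Gamma(a,b)>0$ if $1<s<2$, and $\Gamma(a,b)<0$ if $s<1$ or $s>2$. On the diagonal, $\Gamma=0$.

*Case $p>2$.* By Lemma 4.1, $H_{\alpha h_1+\beta h_2}(x)=cK(\alpha,\beta)$ for all $\alpha,\beta\ge0$. Hence
$$H_h(x)-\tfrac s2\big(H_{h_1}(x)+H_{h_2}(x)\big)=s^2c-s^2c=0.$$
The left side is a sum of contributions from the blocks $x_{ij}$. The blocks $x_{12}$ and $x_{21}$ contribute $\int\Gamma\,dm_{h,x_{ij}}$. The block $x_{00}$ contributes nothing. Every other block contributes $(1-\frac s2)H_h(x_{ij})$.

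All these terms are non-negative if $1<s<2$, and all are non-positive if $s>2$. So all of them vanish. Thus $x=x_{12}+x_{21}+x_{00}$, and $m_{h,x}$ is carried by the diagonal.

*Case $p<2$.* Lemma 4.1 gives $H_{\alpha h_1+\beta h_2}(x)\le cK(\alpha,\beta)$. By lower semicontinuity, $H_{h_i}(x)\le sc$ for $i=1,2$. Since $K(0,0)=\infty$, this forces $x=x_{12}+x_{21}$. Therefore
$$s\int(a^{p-2}+b^{p-2})\,dm_{h,x}=H_{h_1}(x)+H_{h_2}(x)\le2sc.$$
The last assertion of Lemma 4.1(2) now applies to $h_{1,1}$, and gives $H_h(x)=s^2c$. Hence $\int\Gamma\,dm_{h,x}\ge0$, so $m_{h,x}$ is carried by the diagonal. ∎

## 5. Isometries with adapted range

In this section $\tau$ is finite, and $T:H^p(\mathcal A)\to L_p(\mathcal N,\nu)$ is an isometry whose range is adapted to $h=T\mathbf 1=w|h|$.

Let $\mathcal N_h$ be the commutant of the spectral projections of $|h|$ in $r(h)\mathcal Nr(h)$. It carries the finite trace $\nu_h=\nu(|h|^p\,\cdot)$.

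If $y$ is adapted to $h$, then $y-y^0$ and $y^0$ are disjoint, and $w^*y$ is affiliated with $\mathcal N_h$. Hence $y=hz+y^0$, where $z=|h|^{-1}w^*y$ is affiliated with $\mathcal N_h$, and $\|hz\|_p^p=\nu_h(|z|^p)$. Thus
$$Tx=hx'+T_0x,\qquad\|x\|_p^p=\|x'\|_p^p+\|T_0x\|_p^p. \tag{5.1}$$
Here $x\mapsto x'$ is a unital linear map into $L_p(\mathcal N_h,\nu_h)$, and $T_0\mathbf 1=0$. If $p<2$, then $T_0=0$.

For $y=v|y|$, write $j(y)=v|y|^{p-1}$.

**Lemma 5.1.** *Let $z\in L_{\max\{2,p\}}$ of a von Neumann algebra with a finite trace. As $t\to0$ in $\mathbb C$,*
$$j(\mathbf 1+tz)=\mathbf 1+stz+(s-1)\bar tz^*+R(t),$$
*where $R(t)=o(|t|)$ in $L_{\min\{2,p'\}}$. Moreover, in $L_1$,*
$$R(t)=\tfrac{s(s-1)}2\big(t^2z^2+2|t|^2z\circ z^*\big)+\tfrac{(s-1)(s-2)}2\,\bar t^{\,2}z^{*2}+o(|t|^2).$$

*Proof.* Put
$$S=\begin{pmatrix}0&\mathbf 1\\\mathbf 1&0\end{pmatrix},\qquad C=\begin{pmatrix}0&tz\\\bar tz^*&0\end{pmatrix},\qquad V=S+C,\qquad f(\mu)=\operatorname{sgn}(\mu)|\mu|^{p-1}.$$
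Then $j(\mathbf 1+tz)$ is the upper right entry of $f(V)$.

For $\lambda=\pm1$, let $P_\lambda$ be the spectral projection of $S$, and write $g_\lambda(\mu)=(g(\mu)-g(\lambda))/(\mu-\lambda)$. Since $(V-\lambda)P_\lambda=CP_\lambda$, we have $g(V)-g(S)=\sum_\lambda g_\lambda(V)CP_\lambda$. Applying this twice gives
$$f(V)-f(S)=\sum_\lambda f_\lambda(V)CP_\lambda=\sum_\lambda f_\lambda(S)CP_\lambda+\sum_{\lambda,\lambda'}(f_\lambda)_{\lambda'}(V)\,CP_{\lambda'}CP_\lambda .$$

Each $g\in\{f_\lambda,(f_\lambda)_{\lambda'}\}$ is locally bounded, continuous at $\pm1$, and $O(1+|\mu|^{p-2})$ at infinity. Hence $g(V)\to g(S)$, boundedly in measure if $p<2$, and in $L_{p/(p-2)}$ if $p>2$. By Hölder's inequality, expansions of first and second order hold in the stated norms.

Their coefficients are polynomials in $z,z^*$ which do not depend on $z$. They can therefore be computed for bounded $z$, from the binomial series for $y(y^*y)^{s-1}$ with $y=\mathbf 1+tz$. ∎

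The following proposition is the analogue of the moment identities in [Fo, R, dlS].

**Proposition 5.2.**

1. *For $x\in H^p(\mathcal A)$ we have $\|x'\|_2=\|x\|_2$, where both sides may be infinite.*
2. *There is an isometry $U:L_2(\mathcal M,\tau)\to L_2(\mathcal N_h,\nu_h)$, preserving the unit, the trace and the involution, such that $Ux=x'$ for $x\in H^p(\mathcal A)\cap L_2$.*
3. *Let $p\ne4$. If $x\in H^p(\mathcal A)$ and $x'$ is bounded, then*
$$\nu_h\big(x'^*(Uy\circ Uz)\big)=\tau\big(x^*(y\circ z)\big),\qquad y,z\in\mathcal A+\mathcal A^*.$$

*Proof.* By Lemma 4.1, $\delta_\rho(\mathbf 1,x)\to s^2\|x\|_2^2$, and likewise for $x'$. By (5.1), the two second variations differ by $\rho^{p-2}\|T_0x\|_p^p$, which tends to $0$. This proves (1).

Let $a\in\mathcal A$. For small $t$, the operator $\mathbf 1+ta$ is invertible, so it is a smooth point of $L_p(\mathcal M,\tau)$, even when $p=1$. Its norming functional on $H^p(\mathcal A)$ is therefore unique. Computing this functional on both sides of (5.1), we obtain
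$$\tau\big(j(\mathbf 1+ta)^*x\big)=\nu_h\big(j(\mathbf 1+ta')^*x'\big)+|t|^{p-2}\bar t\,\nu\big(j(T_0a)^*T_0x\big),\qquad x\in H^p(\mathcal A). \tag{5.2}$$
The last term is odd in $t$ and is $o(|t|)$.

For $x\in H^p(\mathcal A)\cap L_2$, compare the terms of order at most one in (5.2), using Lemma 5.1. Since $s\ne1$, we get
$$\tau(x)=\nu_h(x'),\qquad\tau(a^*x)=\nu_h(a'^*x'),\qquad\tau(ax)=\nu_h(a'x'). \tag{5.3}$$
Hence $a+b^*\mapsto a'+b'^*$, for $a,b\in\mathcal A$, is well defined and isometric for the $L_2$-norms. Let $U$ be its extension to $L_2(\mathcal M,\tau)$.

By (5.3), the orthogonal projection of $x'$ onto the range of $U$ is $Ux$. By (1), this projection has the same norm as $x'$. Thus $x'=Ux$, which proves (2).

If $x'$ is bounded, then $x\in L_2$ by (1), and we may compare the second order terms in the even part of (5.2). Since $s\ne1,2$, all three coefficients in Lemma 5.1 are non-zero. This gives (3) with $(y,z)$ equal to $(a,a)$, $(a,a^*)$ or $(a^*,a^*)$. Polarisation completes the proof. ∎

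## 6. A noncommutative Forelli theorem

### 6.1. Proof of Theorem 1.5

By Lemmas 2.1 and 3.3, we may assume that $\tau$ is finite. Put $h=T\mathbf 1$.

*Step 1: the range is adapted.* Let $u\in\mathcal A$ be unitary. By Lemma 4.1, both $\delta_\rho(\mathbf 1,u)$ and $\delta_\rho(u,\mathbf 1)$ tend to $s^2\tau(\mathbf 1)$. Applying Lemma 4.3 to $h/\|h\|_p$ and $Tu/\|h\|_p$, we see that $Tu$ is adapted to $h$. By Theorem 1.6, the whole range of $T$ is adapted to $h$. We use the notation of Section 5.

*Step 2: $a\mapsto a'$ is contractive for the operator norm.* For a unitary $u\in\mathcal A$ we have
$$\|u'\|_2^2=\tau(\mathbf 1)=\nu_h(\mathbf 1)\quad\text{and}\quad\|u'\|_p^p\le\nu_h(\mathbf 1),$$
with equality in the second relation if $p<2$. The case of equality in Hölder's inequality gives $|u'|=\mathbf 1$ and $T_0u=0$. By Theorem 1.6, $T_0=0$ and $\|a'\|_\infty\le\|a\|_\infty$ for all $a\in\mathcal A$.

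*Step 3: $U$ is positive.* Fix $a\in\mathcal A$. For $t>0$, put $d=(|\mathbf 1-ta|^2-\mathbf 1)_+$. Choose an invertible element $k$ of $\mathcal A$ with $k^*k=\mathbf 1+d$. After multiplying $k$ on the left by a unitary in $\mathcal D$, we may assume that $\Phi(k)\ge0$.

Both $k^{-1}$ and $(\mathbf 1-ta)k^{-1}$ are contractions in $\mathcal A$. Moreover,
$$0\le\tau(\mathbf 1-k^{-1})=\tau(\mathbf 1-\Phi(k)^{-1})\le\tau(\Phi(k)-\mathbf 1)\le\tfrac12\tau(k^*k-\mathbf 1)=\tfrac12\tau(d).$$
In particular, $\|\mathbf 1-k^{-1}\|_2^2\le\tau(d)\to0$ as $t\to0$.

By Step 2, both terms on the right side of
$$t\operatorname{Re}(ak^{-1})'=\operatorname{Re}\big(\mathbf 1-(\mathbf 1-ta)k^{-1}\big)'-\operatorname{Re}(\mathbf 1-k^{-1})'$$
are positive operators. The second has trace at most $\frac12\tau(d)$. Hence
$$\nu_h\big((\operatorname{Re}(ak^{-1})')_-\big)\le\frac{\tau(d)}{2t}.$$
Letting $t\to0$, we obtain $\nu_h((U\operatorname{Re}a)_-)\le\tau((\operatorname{Re}a)_-)$. The operators $\operatorname{Re}a$ are dense in the self-adjoint part of $L_2(\mathcal M,\tau)$. Thus $U$ is positive.

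*Step 4: conclusion.* The restriction $J=U|_{\mathcal M}$ is a unital positive map into $\mathcal N_h$. For self-adjoint $x$, Kadison's inequality [K] gives $J(x^2)\ge J(x)^2$. Both sides have trace $\tau(x^2)$, so they are equal. Thus $J$ is a trace-preserving Jordan $*$-homomorphism, and $x\mapsto hJ(x)$ extends to the required isometry on $L_p(\mathcal M,\tau)$. ∎

### 6.2. The exponent $p=4$

**Example 6.1.** Let $\mathcal A$ be the algebra of upper triangular $2\times2$ matrices, with the usual trace. Then
$$\Big\|\begin{pmatrix}a&b\\0&d\end{pmatrix}\Big\|_4^4=|a|^4+|b|^4+|d|^4+2|b|^2\big(|a|^2+|d|^2\big).$$
Therefore the map sending this matrix to
$$\big(a+2^{-1/2}b\zeta,\ \ d+2^{-1/2}b\zeta,\ \ 2^{-1/4}b\big)\in L_4(\mathbb T)\oplus_4L_4(\mathbb T)\oplus_4\mathbb C$$
is an isometry on $H^4(\mathcal A)$. By Theorem 1.2, it has no isometric extension to all $2\times2$ matrices, since $M_2$ admits no Jordan monomorphism into a commutative algebra. The example also shows that Lemma 4.4 is false for $p=4$.

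## 7. Surjective isometries of noncommutative Hardy spaces

Throughout this section $p\ne2,4$. We shall use the following consequence of Lemma 4.1. Let $\tau$ be finite, let $q\in\mathcal M$ be a projection, and let $k,x\in\mathcal M$ satisfy
$$|k|=|k^*|=\alpha q+\beta(\mathbf 1-q),\qquad qxq=(\mathbf 1-q)x(\mathbf 1-q)=0,$$
where $\alpha,\beta>0$. Then $m_{k,x}$ is carried by $\{(\alpha,\beta),(\beta,\alpha)\}$, so
$$\delta_\rho(k,x)\to\|x\|_2^2\,K(\alpha,\beta). \tag{7.1}$$

**Proposition 7.1.** *If $\tau$ is finite, then the range of every isometry $T:H^p(\mathcal A)\to L_p(\mathcal N,\nu)$ is adapted to $h=T\mathbf 1$.*

*Proof.* Let $\mathcal A_\flat\subset\mathcal M_\flat$ be given by Lemma 3.2. By the proof of Theorem 1.5, we have $Ta=hJ(a)$ for $a\in\mathcal A_\flat$, where $J:\mathcal M_\flat\to\mathcal N_h$ is a unital Jordan $*$-homomorphism. In particular, $T(\mathcal A_\flat)$ is adapted to $h$.

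Let $q$ be a central projection of $\mathcal M_\flat$, and let $x=qx(\mathbf 1-q)\in\mathcal A$. The elements $h_1=hJ(q)$ and $h_2=hJ(\mathbf 1-q)$ are disjoint, with sum $h$.

For $\alpha,\beta>0$, use (F2) to choose $k\in\mathcal A_\flat$ with $|k|=\alpha q+\beta(\mathbf 1-q)$. This modulus is central in $\mathcal M_\flat$, so $k$ is normal. On the commutative $*$-algebra generated by $k$ and $q$, the map $J$ is a $*$-homomorphism. Hence $Tk=hJ(k)$ has the same left and right moduli as $\alpha h_1+\beta h_2$.

By (7.1), $\delta_\rho(Tk,Tx)\to\|x\|_2^2K(\alpha,\beta)$. Lemma 4.4 shows that $Tx$ is adapted to $h$. The assertion now follows from Lemma 3.2(2). ∎

Surjectivity will be used only through the module structure of the range.

**Theorem 7.2.** *Let $\mathcal A\subset\mathcal M$ and $\mathcal B\subset\mathcal N$ be subdiagonal algebras in semifinite von Neumann algebras. Let $T:H^p(\mathcal A)\to L_p(\mathcal N,\nu)$ be an isometry whose range is invariant under right multiplication by $\mathcal B$. Then $T$ extends uniquely to an isometry on $L_p(\mathcal M,\tau)$.*

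*Proof.* Fix $e\in\mathcal E(\mathcal A)$, and put $h=Te$, $l=l(h)$ and $r=r(h)$. By Proposition 7.1, the results of Section 5 apply to the restriction of $T$ to $H^p(e\mathcal Ae)$. By Lemma 2.1, it suffices to extend this restriction.

*Step 1.* We claim that
$$l\,(Tx)\,r=l\,T(exe)\,r,\qquad x\in H^p(\mathcal A). \tag{7.2}$$
By density, we may assume that $x\in e_1\mathcal Ae_1$, where $e\le e_1\in\mathcal E(\mathcal A)$. Put $f=e_1-e$.

The element $T(fxf)$ is disjoint from $h$. For $y=exf+fxe$, apply (7.1) in $e_1\mathcal Me_1$ with $k=\alpha e+\beta f$. Lemma 4.4, with $h_1=Te$ and $h_2=Tf$, then gives $l\,(Ty)\,r=0$. This proves (7.2).

*Step 2.* For $c\in\mathcal B$, there is $x\in H^p(\mathcal A)$ with $Tx=hc$. By (7.2) and (5.1), we have $h\,(exe)'=hcr$, that is, $(exe)'=rcr$.

Thus every element of $r\mathcal Br$ lies in $\mathcal N_h$ and is of the form $x'$ for some $x\in H^p(e\mathcal Ae)$. Since $r\mathcal Br+(r\mathcal Br)^*$ is weak$^*$ dense in $r\mathcal Nr$, we have $\mathcal N_h=r\mathcal Nr$.

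*Step 3.* Put $\mathcal S=e\mathcal Ae+(e\mathcal Ae)^*$. For $y,z\in\mathcal S$, parts (2) and (3) of Proposition 5.2 show that
$$Uy\circ Uz-U(y\circ z)\in L_1(\mathcal N_h,\nu_h)$$
annihilates $(r\mathcal Br)^*$. Replacing $y,z$ by their adjoints, we see that it also annihilates $r\mathcal Br$. By Step 2,
$$U(y\circ z)=Uy\circ Uz. \tag{7.3}$$

If one variable is fixed and bounded, both sides of (7.3) are continuous from $L_2$ to $L_1$ in the other variable. Extending in each variable in turn, we obtain (7.3) for all $y,z\in e\mathcal Me$.

For self-adjoint $y\in e\mathcal Me$, it follows that $U(y^n)=(Uy)^n$, and hence $\|Uy\|_{2n}=\|y\|_{2n}$ for all $n$. So $Uy$ is bounded. Therefore $J=U|_{e\mathcal Me}$ is a trace-preserving Jordan $*$-homomorphism into $\mathcal N_h$.

In particular, $\|a'\|_p=\|a\|_p$ for $a\in e\mathcal Ae$, and (5.1) gives $T_0=0$. The map $x\mapsto hJ(x)$ yields the required isometric extension to $L_p(e\mathcal Me)$. ∎

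### 7.1. Proof of Theorem 1.3

By Theorem 7.2, $T$ and $T^{-1}$ have unique isometric extensions
$$\tilde T:L_p(\mathcal M,\tau)\to L_p(\mathcal N,\nu),\qquad\tilde S:L_p(\mathcal N,\nu)\to L_p(\mathcal M,\tau).$$
The isometry $\tilde T\tilde S$ is the identity on $H^p(\mathcal B)$. By Lemma 2.1, it is the identity on $L_p(\mathcal N,\nu)$. Thus $\tilde T$ is surjective, and Theorem 1.2 gives its form. ∎

### 7.2. Proof of Corollary 1.4

The maps in the statement are clearly surjective isometries. Conversely, let $T$ be a surjective isometry and apply Theorem 1.3. Since $\mathcal M$ is a factor, $J$ is an isomorphism or an anti-isomorphism, and $b=\lambda\mathbf 1$ for some $\lambda>0$. The algebra $J(\mathcal A)$ is subdiagonal in $\mathcal N$, and
$$H^p(\mathcal B)=w\,H^p(J(\mathcal A)).$$

Every subdiagonal algebra $\mathcal B$ is the algebra of right multipliers of $H^p(\mathcal B)$ in $\mathcal N$. Indeed, suppose that $H^p(\mathcal B)c\subset H^p(\mathcal B)$. For $f\in\mathcal E(\mathcal B)$, the operator $fcf$ belongs to $H^p(f\mathcal Bf)$, so it annihilates $f\mathcal B_0f$. By (F1), $fcf\in\mathcal B$. Letting $f\uparrow\mathbf 1$, we get $c\in\mathcal B$. The same argument applies to left multipliers.

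Left multiplication by $w$ does not change the right multipliers. Hence $J(\mathcal A)=\mathcal B$. Then $wH^p(\mathcal B)=H^p(\mathcal B)$, so both $w$ and $w^*$ belong to $\mathcal B$. ∎
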